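# A short proof of the Connes–Marcolli–Ramachandran theorem on KMS states and complex multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connes, Marcolli and Ramachandran classified the KMS states of a quantum statistical system attached to an imaginary quadratic field and computed the Galois action at zero temperature. We give a short proof of their full theorem. One positivity identity shows that an equilibrium measure at inverse temperature $\beta$ is a zeta-weighted average with exponent $s$, for every $s>1$ with $s\ge\beta$. Taking $s=\beta$ gives the low-temperature classification. Letting $s\downarrow1$ reduces high-temperature uniqueness to counting lattice points in a disc. The classification uses no ergodic theory, characters or Hecke $L$-functions.

## 1. The theorem, earlier proofs, and what is new

Let $K\subset\mathbb C$ be an imaginary quadratic field, with ring of integers $\mathcal O=\mathbb Z+\mathbb Z\tau$, where $\tau\in\mathbb H$. Let $\mathbb A$ be its ring of finite adeles. For $t\in\mathbb A^*$ put $(t)=t\hat{\mathcal O}\cap K$. "Ideal" means nonzero integral ideal, and $\mathfrak p$ denotes a prime ideal. Let
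$$\theta:\mathbb A^*/K^*\xrightarrow{\ \sim\ }\operatorname{Gal}(K^{ab}/K)$$
be the Artin isomorphism, normalized by arithmetic Frobenius.

We recall the definitions of [CMR]. A *$K$-lattice* is a pair $L=(\Lambda,\eta)$, where $\Lambda\subset\mathbb C$ is an $\mathcal O$-stable lattice and $\eta:K/\mathcal O\to K\Lambda/\Lambda$ is $\mathcal O$-linear. It is *invertible* if $\eta$ is bijective. Two $K$-lattices are *commensurable* if $K\Lambda=K\Lambda'$ and $\eta=\eta'$ modulo $\Lambda+\Lambda'$.

Commensurable pairs modulo scaling by $\mathbb C^*$ form a groupoid. Its continuous compactly supported functions form a $*$-algebra, with
$$(f_1f_2)(L,L'')=\sum_{L'}f_1(L,L')f_2(L',L''),\qquad f^*(L,L')=\overline{f(L',L)}.$$
Let $\pi_L$ be its convolution representation on $\ell^2$ of the commensurability class of $L$. The $C^*$-algebra $\mathcal A$ is the completion in the norm $\sup_L\|\pi_L(f)\|$. Its time evolution is
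$$\sigma_r(f)(L,L')=(\operatorname{covol}\Lambda'/\operatorname{covol}\Lambda)^{ir}f(L,L').$$
A *KMS$_\infty$ state* is a weak$^*$ limit of KMS$_\beta$ states as $\beta\to\infty$.

For $t\in\hat{\mathcal O}\cap\mathbb A^*$, the *symmetry* $\vartheta_t$ is given by
$$\vartheta_t(f)\big((\Lambda,\eta),(\Lambda',\eta')\big)=f\big((\Lambda,t^{-1}\eta),(\Lambda',t^{-1}\eta')\big)$$
when $\eta$ and $\eta'$ are divisible by $t$, and by $0$ otherwise. At finite $\beta$ it sends a KMS$_\beta$ state $\varphi$ to
$$\varphi^t=\varphi\circ\vartheta_t/\varphi(\vartheta_t(1)).$$
For an extremal KMS$_\infty$ state, $\varphi^t$ is defined by "warming up and cooling down": form the Gibbs state at inverse temperature $\beta$ in the GNS representation of $\varphi$, apply $t$, and let $\beta\to\infty$.

The *arithmetic subalgebra* $\mathcal A_{\mathbb Q}\subset\mathcal A$ consists of the restrictions to $K$-lattices of the arithmetic elements of the $\mathrm{GL}_2$-system of [CM]. The part of its definition that we need is recalled in §5.

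**Theorem** ([CMR, Theorem 5.1]). *The invertible $K$-lattices modulo scaling form a group $G\cong\mathbb A^*/K^*$, and the following hold.*

1. *For $0<\beta\le1$ there is exactly one KMS$_\beta$ state.*
2. *For $1<\beta<\infty$ the extremal KMS$_\beta$ states are parametrized bijectively by $L\in G$, through*
$$\varphi_{\beta,L}(f)=\zeta_K(\beta)^{-1}\sum_{\mathfrak a}N\mathfrak a^{-\beta}f\big((\mathfrak a^{-1}\Lambda,\eta),(\mathfrak a^{-1}\Lambda,\eta)\big).$$
3. *The extremal KMS$_\infty$ states are parametrized bijectively by $L\in G$, through $\varphi_{\infty,L}(f)=f(L,L)$.*
4. *For $1<\beta\le\infty$ the symmetries induce a free and transitive action of $\mathbb A^*/K^*$ on the extremal KMS$_\beta$ states.*
5. *If $\varphi$ is an extremal KMS$_\infty$ state and $f\in\mathcal A_{\mathbb Q}$, then $\varphi(f)\in K^{ab}$, and $\theta(t)(\varphi(f))=\varphi^t(f)$ for every $t\in\mathbb A^*/K^*$.*

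### Earlier proofs

The analogous theorem for $\mathbb Q$ is due to Bost and Connes [BC]. Laca [La] and Neshveyev [Ne] simplified its proof, and [CMR] follows [Ne] at high temperature.

The simplest earlier proof of (1)–(4) that I know is that of Laca, Larsen and Neshveyev [LLN, Propositions 1.1–1.3 and Theorem 2.1], which covers all number fields. For uniqueness, it shows that every equilibrium measure $\mu$ is ergodic. It expresses the projection onto invariant functions in $L^2(\mu)$ as a limit of explicit projections, evaluates these on a total family built from ray class characters, and compares the result with $L(s,\chi)/\zeta_K(s)$. Part (5) is deduced in [CMR] from Shimura reciprocity.

### What is new

The contribution is the proof. Its main step is Lemma 2, which handles both phases at once.

| Step | In [LLN] | Here |
|---|---|---|
| From states to measures | Isotropy, partitions of unity, approximation in measure | The valuation at one prime |
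| $\beta>1$ | An orbit decomposition of a set of full measure | Lemma 2 with $s=\beta$ |
| $\beta\le1$ | Ergodicity, $L^2$ projections, characters, a theorem on $L$-functions | Lemma 2 with $s\downarrow1$, and a lattice-point count |

The lattice-point count is the classical one behind the absence of a pole of $L(s,\chi)$ at $1$ for nontrivial $\chi$. We apply it directly and include the argument.

Several ingredients have precedents. The monoid of §2 is the Deligne–Ribet monoid, whose role in these systems was identified by Yalkinoglu [Ya]. The statement of Lemma 1 is known [La, LLN]. Operator Dirichlet series and their Euler-product inverses appear in [La, ALN, LS], and perturbing into their range of convergence is used to construct KMS states in [LN, ALN]. A scalar counterpart of Lemma 2 is the monotonicity in $\beta$ of a quotient of Euler products in [LLN]. To my knowledge, the use of positivity at $s>\beta$ in place of the ergodicity argument is new.

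No result of [CMR], [CM] or [LLN] is used. Parts (1)–(4) need only textbook facts about ideals and $C^*$-algebras. Part (5) uses Shimura's reciprocity law, as does the original proof.

## 2. The monoid of $K$-lattices

After scaling, the lattice $\Lambda$ is a fractional ideal, unique up to $K^*$. Put $\hat\Lambda=\Lambda\hat{\mathcal O}\subset\mathbb A$. Every $\mathcal O$-linear map
$$K/\mathcal O=\mathbb A/\hat{\mathcal O}\longrightarrow\mathbb A/\hat\Lambda=K/\Lambda$$
is multiplication by a unique $\xi\in\hat\Lambda$. Indeed, this can be checked at each prime, where $\Lambda_{\mathfrak p}$ is principal and $\operatorname{End}_{\mathcal O}(K_{\mathfrak p}/\mathcal O_{\mathfrak p})=\mathcal O_{\mathfrak p}$.

Let $\Lambda_1,\dots,\Lambda_{h_K}$ represent the ideal classes. The space of $K$-lattices modulo scaling is then
$$X=\{(\Lambda,\xi):\xi\in\hat\Lambda\}/K^*=\bigsqcup_i\hat\Lambda_i/\mathcal O^*.$$
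It is a compact commutative monoid under
$$(\Lambda,\xi)(\Lambda',\xi')=(\Lambda\Lambda',\xi\xi').$$
We regard an ideal $\mathfrak a$ as the point $(\mathfrak a^{-1},1)$ of $X$, so that $\mathfrak a(\Lambda,\xi)=(\mathfrak a^{-1}\Lambda,\xi)$. Put
$$v_{\mathfrak p}(\Lambda,\xi)=v_{\mathfrak p}(\xi)-v_{\mathfrak p}(\Lambda)\in\{0,1,\dots,\infty\}.$$
We record four consequences of this description.

**(a)** Multiplication by $\mathfrak a$ is a homeomorphism of $X$ onto the clopen set
$$\mathfrak aX=\{x:v_{\mathfrak p}(x)\ge v_{\mathfrak p}(\mathfrak a)\text{ for all }\mathfrak p\}.$$
The indicator functions $e_{\mathfrak a}$ of these sets satisfy $e_{\mathfrak a}e_{\mathfrak b}=e_{\mathfrak a\cap\mathfrak b}$.

**(b)** A $K$-lattice is invertible exactly when $\xi$ generates $\hat\Lambda$, that is, when it has the form $[t]=((t),t)$ with $t\in\mathbb A^*$. These points form the compact group
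$$G=X\setminus\bigcup_{\mathfrak p}\mathfrak pX\cong\mathbb A^*/K^*.$$

**(c)** The $G$-invariant functions $e_{\mathfrak a}$ separate $G$-orbits. To see this, take two points with the same valuations. Multiplying each by an element of $G$, we may assume that both have $\Lambda=\mathcal O$. Their vectors $\xi$ then differ by a factor in $\hat{\mathcal O}^*$.

**(d)** For fractional ideals $\Lambda,\Lambda'$, the $K$-lattices $(\Lambda,\xi)$ and $(\Lambda',\xi')$ are commensurable exactly when $\xi=\xi'$. Call $\Lambda'\Lambda^{-1}$ the *degree* of this pair. If the degree is $\mathfrak a\mathfrak b^{-1}$ in lowest terms, the pair equals $(\mathfrak aL,\mathfrak bL)$ for a unique $L$, namely $L=(\Lambda\cap\Lambda',\xi)$. Thus the groupoid is a disjoint union of clopen copies of $X$, one for each degree.

Call a continuous function *homogeneous* if it is supported in a single degree. Homogeneous functions span a dense $*$-subalgebra of $\mathcal A$. Those of degree $\mathcal O$ form $C(X)$. In degree $\mathfrak c$, the automorphism $\sigma_r$ is multiplication by $N\mathfrak c^{ir}$.

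For $x\in X$ define a contraction $T_x$ of $C(X)$ by $(T_xf)(y)=f(xy)$. Let $u_{\mathfrak a}$ be the indicator function of the pairs $(\mathfrak aL,L)$. The convolution formula gives
$$u_{\mathfrak a}^*u_{\mathfrak a}=1,\qquad u_{\mathfrak a}u_{\mathfrak a}^*=e_{\mathfrak a},\qquad u_{\mathfrak a}^*fu_{\mathfrak a}=T_{\mathfrak a}f\quad(f\in C(X)).$$
By (d), the elements of degree $\mathfrak a\mathfrak b^{-1}$, in lowest terms, are the $u_{\mathfrak a}fu_{\mathfrak b}^*$ with $f\in C(X)$.

## 3. Three lemmas

Fix $0<\beta<\infty$. We identify measures on $X$ with functionals on $C(X)$. A probability measure $\mu$ is *$\beta$-scaling* if
$$\mu(e_{\mathfrak a}f)=N\mathfrak a^{-\beta}\mu(T_{\mathfrak a}f)\qquad\text{for all ideals }\mathfrak a\text{ and all }f\in C(X).\tag{S}$$
Each map $f\mapsto f(L,L)$ is a vector state of $\pi_L$. Hence every probability measure $\mu$ defines a state $\varphi_\mu(f)=\int f(L,L)\,d\mu(L)$ of $\mathcal A$.

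**Lemma 1.** *The KMS$_\beta$ states are exactly the states $\varphi_\mu$ with $\mu$ a $\beta$-scaling measure.*

*Proof.* Homogeneous elements are analytic and span a dense $\sigma$-invariant $*$-subalgebra. By [BR, §5.3.1], the KMS condition is therefore equivalent to
$$\varphi(yz)=N\mathfrak c^{-\beta}\varphi(zy)\qquad(y,z\text{ homogeneous},\ \deg y=\mathfrak c).\tag{K}$$

Suppose that a state $\varphi$ satisfies (K), and put $\mu=\varphi|_{C(X)}$. Taking $y=fu_{\mathfrak a}$ and $z=u_{\mathfrak a}^*$ gives (S).

Now let $y$ have degree $\mathfrak c\ne\mathcal O$, and choose $\mathfrak p$ with $v_{\mathfrak p}(\mathfrak c)\neq0$. The indicator $p_j=e_{\mathfrak p^j}-e_{\mathfrak p^{j+1}}$ of $\{v_{\mathfrak p}=j\}$ satisfies $p_jyp_j=0$. By (K), $\varphi(yp_j)=\varphi(p_jyp_j)=0$. Summing over $j<n$ and applying Cauchy–Schwarz gives
$$|\varphi(y)|=|\varphi(ye_{\mathfrak p^n})|\le\|y\|\,N\mathfrak p^{-n\beta/2}\longrightarrow0.$$
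Thus $\varphi=\varphi_\mu$.

Conversely, let $\mu$ satisfy (S). For $\varphi_\mu$, both sides of (K) vanish unless the degrees of $y$ and $z$ are mutually inverse. In that case write $y=u_{\mathfrak a}f_1u_{\mathfrak b}^*$ and $z=u_{\mathfrak b}f_2u_{\mathfrak a}^*$. Applying (S) to $yz$ and to $zy$ gives
$$\mu(yz)=N\mathfrak a^{-\beta}\mu(f_1f_2),\qquad\mu(zy)=N\mathfrak b^{-\beta}\mu(f_1f_2).$$
This is (K). ∎

For $s>1$ define the *zeta average*
$$M_s=\zeta_K(s)^{-1}\sum_{\mathfrak a}N\mathfrak a^{-s}T_{\mathfrak a}.$$
It is a contraction of $C(X)$ with $M_s1=1$. By unique factorization of ideals it is invertible, with
$$M_s^{-1}=\zeta_K(s)\prod_{\mathfrak p}(1-N\mathfrak p^{-s}T_{\mathfrak p}).$$
Both the sum and the product converge absolutely in operator norm.

**Lemma 2.** *Let $\mu$ be $\beta$-scaling, and suppose that $s>1$ and $s\ge\beta$. Then $\mu=\nu\circ M_s$ for a probability measure $\nu$ on $X$. If $s=\beta$, then $\nu$ is carried by $G$.*

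*Proof.* For every finite set $P$ of primes,
$$\mu\Big(\prod_{\mathfrak p\in P}(1-N\mathfrak p^{-s}T_{\mathfrak p})\,f\Big)=\mu\Big(f\prod_{\mathfrak p\in P}(1-N\mathfrak p^{\beta-s}e_{\mathfrak p})\Big).\tag{$*$}$$
Indeed, when both products are expanded, the terms indexed by each squarefree ideal agree by (S).

Every factor in the product on the right is nonnegative, because $s\ge\beta$. Letting $P$ increase, we see that $\nu=\mu\circ M_s^{-1}$ is positive. Also $\nu(1)=1$.

If $s=\beta$, the right side of $(*)$ vanishes for $f=e_{\mathfrak p}$ once $\mathfrak p\in P$. Hence $\nu(\mathfrak pX)=0$ for every $\mathfrak p$, and $\nu(G)=1$ by (b). ∎

**Lemma 3.** *For $f\in C(X)$ and $g\in G$, we have $\|M_s(f-T_gf)\|\to0$ as $s\downarrow1$.*

*Proof.* Let $V_n$ be the space of functions on $X$ that depend only on $\Lambda$ and on $\xi$ modulo $n\hat\Lambda$. It is finite-dimensional and stable under every $T_x$. The union of the $V_n$ is dense in $C(X)$, so we may assume that $f\in V_n$.

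Put $\lambda_s(f)=(M_sf)(1)$. Each ideal $\mathfrak a$ can be written as $\xi\Lambda_i^{-1}$, with $0\ne\xi\in\Lambda_i$, in exactly $|\mathcal O^*|$ ways. The corresponding point of $X$ is $(\Lambda_i,\xi)$. Therefore
$$|\mathcal O^*|\,\zeta_K(s)\lambda_s(f)=\sum_i\sum_{0\ne\xi\in\Lambda_i}\big(|\xi|^2/N\Lambda_i\big)^{-s}f(\Lambda_i,\xi).$$

The number of points of a coset of $n\Lambda_i$ in the disc $|\xi|^2\le R\,N\Lambda_i$ is asymptotic to area divided by covolume. This is $CR$, where $C=\pi/(n^2\operatorname{covol}\mathcal O)$ depends neither on $i$ nor on the coset. By partial summation, each coset has total weight asymptotic to $C/(s-1)$ in the sum above. Dividing by the same formula for $f=1$ gives
$$\lambda_s(f)\longrightarrow\lambda(f):=\frac1{h_Kn^2}\sum_i\sum_{\xi\in\hat\Lambda_i/n\hat\Lambda_i}f(\Lambda_i,\xi).$$

Multiplication by $g=[t]$ permutes the ideal classes and maps $\hat\Lambda/n\hat\Lambda$ bijectively onto $t\hat\Lambda/nt\hat\Lambda$. Hence $\lambda\circ T_g=\lambda$. It follows that $\lambda_s-\lambda_s\circ T_g$ tends to zero on $V_n$, and it does so in norm because $V_n$ is finite-dimensional. Finally,
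$$M_s(f-T_gf)(x)=(\lambda_s-\lambda_s\circ T_g)(T_xf),\qquad\|T_xf\|\le\|f\|.\qquad∎$$

## 4. Proof of (1)–(4)

**Existence.** Let $P$ be a set of primes, let $I_P$ be the monoid of ideals it generates, and let $L\in G$. Suppose that
$$\sum_{\mathfrak b\in I_P}N\mathfrak b^{-\beta}\delta_{\mathfrak bL}$$
has finite mass, and normalize it to a probability measure. This measure satisfies (S) for $\mathfrak a\in I_P$, because $e_{\mathfrak a}(\mathfrak bL)=1$ exactly when $\mathfrak a$ divides $\mathfrak b$.

For any $\beta>0$, let finite sets $P$ increase to the set of all primes. Every weak$^*$ cluster point of the resulting measures is $\beta$-scaling. For $\beta>1$ we may also take $P$ to be the set of all primes. Thus $\delta_L\circ M_\beta$ is $\beta$-scaling, and its state is $\varphi_{\beta,L}$.

**Proof of (1).** Let $\beta\le1$ and let $\mu$ be $\beta$-scaling. Lemma 2 applies for every $s>1$. Together with Lemma 3, it gives
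$$|\mu(f-T_gf)|\le\|M_s(f-T_gf)\|\longrightarrow0\qquad(s\downarrow1)$$
for all $f\in C(X)$ and $g\in G$. So $\mu$ is $G$-invariant.

Averaging over $G$ shows that $\mu$ is determined by its values on $C(X/G)$. By (a), (c) and Stone–Weierstrass, the $e_{\mathfrak a}$ span a dense subspace of $C(X/G)$. Their integrals are prescribed by (S): $\mu(e_{\mathfrak a})=N\mathfrak a^{-\beta}$. Thus $\mu$ is unique, and Lemma 1 gives (1).

**Proof of (2).** Let $\beta>1$. The affine map $\nu\mapsto\nu\circ M_\beta$ sends probability measures on $G$ to $\beta$-scaling measures, since it does so for point masses. It is injective because $M_\beta$ is invertible, and surjective by Lemma 2. The extremal KMS$_\beta$ states therefore correspond bijectively to the point masses on $G$. This gives (2).

**Proof of (3).** We have
$$\|M_\beta-1\|\le2\big(1-\zeta_K(\beta)^{-1}\big)\longrightarrow0\qquad(\beta\to\infty).$$
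The probability measures on $G$ form a weak$^*$ closed set. By the proof of (2), the KMS$_\infty$ states are therefore exactly the $\varphi_\nu$ with $\nu$ a probability measure on $G$. Their extreme points are the $\varphi_{\infty,L}$.

**Proof of (4).** Multiplication by $[t]$ preserves commensurability and degree. Hence
$$\alpha_t(f)(L,L')=f([t]^{-1}L,[t]^{-1}L')$$
defines an action of $\mathbb A^*/K^*$ by automorphisms of $(\mathcal A,\sigma)$.

Every class has a representative $t\in\hat{\mathcal O}\cap\mathbb A^*$. For such $t$, the definitions give $\vartheta_t(f)=u_{(t)}\alpha_t(f)u_{(t)}^*$. By (K), every KMS$_\beta$ state with $\beta<\infty$ satisfies
$$\varphi\circ\vartheta_t=N(t)^{-\beta}\,\varphi\circ\alpha_t.$$
Thus $\varphi^t=\varphi\circ\alpha_t$, and in particular
$$(\varphi_{\beta,L})^t=\varphi_{\beta,[t]^{-1}L}.\tag{A}$$

For $L\in G$, the space of $\pi_L$ has orthonormal basis $\varepsilon_{\mathfrak aL}=\pi_L(u_{\mathfrak a})\varepsilon_L$, by (b) and (d). So $\pi_L$ is the GNS representation of $\varphi_{\infty,L}$. Its Hamiltonian is $H\varepsilon_{\mathfrak aL}=(\log N\mathfrak a)\varepsilon_{\mathfrak aL}$, and its Gibbs state is $\varphi_{\beta,L}$. Letting $\beta\to\infty$ shows that (A) also holds at $\beta=\infty$.

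In each case the action is translation on $G$, which is free and transitive. ∎

## 5. Proof of (5)

### The classical input

Let $F_n$ be the field of modular functions of level $n$ with Fourier coefficients in $\mathbb Q(e^{2\pi i/n})$, and put $F=\bigcup_nF_n$. For $k\in\hat{\mathbb Z}^*$, let $\operatorname{cycl}(k)$ act on Fourier coefficients by the automorphism that raises roots of unity to the $k$-th power. Write $\mathbb A_f$ for the finite adeles of $\mathbb Q$.

The group
$$\mathrm{GL}_2(\mathbb A_f)=\mathrm{GL}_2(\hat{\mathbb Z})\,\mathrm{GL}_2^+(\mathbb Q)$$
acts on $F$ on the right [Sh, Chapter 6]. For $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$ one has $h^\gamma=h\circ\gamma$. The subgroup $\mathrm{GL}_2(\hat{\mathbb Z})$ acts on $F_n$ through $\mathrm{GL}_2(\mathbb Z/n)$, and $\operatorname{diag}(1,k)$ acts as $\operatorname{cycl}(k)$.

Define $q:\mathbb A\to M_2(\mathbb A_f)$ by $q(t)\binom\tau1=\binom{t\tau}t$.

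**Shimura reciprocity** [Sh, Theorem 6.31]. *If $h\in F$ is finite at $\tau$, then $h(\tau)\in K^{ab}$, and*
$$h^{q(t)}(\tau)=\theta(t)^{-1}\big(h(\tau)\big)\qquad(t\in\mathbb A^*).$$

### The arithmetic algebra

For $z\in\mathbb H$ put $\omega_z(v)=v_1-zv_2$. In the coordinates of [CM, CMR], a pair $(m,z)\in M_2(\hat{\mathbb Z})\times\mathbb H$ denotes the lattice $\mathbb Z+\mathbb Zz$ together with the map $v\mapsto\omega_z(mv)$ on $\mathbb Q^2/\mathbb Z^2$.

A $K$-lattice gives such a pair, up to scaling, once the basis $1,\tau$ is used to identify $\mathbb Q^2/\mathbb Z^2$ with $K/\mathcal O$. This identification is $v\mapsto\omega_\tau(m_0v)$, where $m_0=\operatorname{diag}(1,-1)$. Another basis of $\mathcal O$ would only change $m_0\in\mathrm{GL}_2(\mathbb Z)$, whose value plays no role below.

Let $f$ be an arithmetic element of the $\mathrm{GL}_2$-system, and let $f_m(z)$ be its diagonal value at $(m,z)$. By definition, the functions $f_m$ belong to $F$, are finite on $\mathbb H$, depend only on $m$ modulo some $n$, and satisfy
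$$f_{\gamma m}(\gamma z)=f_m(z)\quad(\gamma\in\mathrm{SL}_2(\mathbb Z)),\qquad f_{\operatorname{diag}(k,1)m}=\operatorname{cycl}(k)f_m\quad(k\in\hat{\mathbb Z}^*).\tag{D}$$
Replacing $n$ by a multiple, we may assume that all $f_m$ lie in $F_n$.

### The computation

Write $g'$ for the adjugate of a $2\times2$ matrix $g$, so that $(g_1g_2)'=g_2'g_1'$. We claim that
$$f_{g'm}=(f_m)^g\qquad(g\in\mathrm{GL}_2(\hat{\mathbb Z}),\ m\in M_2(\hat{\mathbb Z})).\tag{E}$$
Both sides depend only on $g$ modulo $n$, and the set of $g$ satisfying (E) for all $m$ is closed under products. By (D), this set contains $\mathrm{SL}_2(\mathbb Z)$ and the matrices $\operatorname{diag}(1,k)$. Their images generate $\mathrm{GL}_2(\mathbb Z/n)$, which proves (E).

For every matrix $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in M_2(\mathbb A_f)$ and every $v\in\mathbb A_f^2$, we have the identity
$$\omega_\tau(\gamma'v)=(c\tau+d)v_1-(a\tau+b)v_2$$
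in $\mathbb A$. The right side equals $t\,\omega_\tau(v)$ when $\gamma=q(t)$. It equals $(c\tau+d)\,\omega_{\gamma\tau}(v)$ when $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$.

Given $t\in\mathbb A^*$, write $q(t)=g\gamma$ with $g\in\mathrm{GL}_2(\hat{\mathbb Z})$ and $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$. Then
$$t\,\omega_\tau(v)=\omega_\tau(\gamma'g'v)=(c\tau+d)\,\omega_{\gamma\tau}(g'v).$$
Letting $v$ range over $\hat{\mathbb Z}^2$ gives $(t)=(c\tau+d)(\mathbb Z+\mathbb Z\gamma\tau)$. Replacing $v$ by $m_0v$ then shows that $[t]$ is the pair $(g'm_0,\gamma\tau)$ scaled by $c\tau+d$.

Put $h=f_{m_0}$. By (E) and Shimura reciprocity,
$$\varphi_{\infty,[t]}(f)=f_{g'm_0}(\gamma\tau)=h^g(\gamma\tau)=h^{q(t)}(\tau)=\theta(t)^{-1}\big(h(\tau)\big)\in K^{ab}.$$
For $L=[t_0]$, this formula and (A) give
$$\theta(t)\big(\varphi_{\infty,L}(f)\big)=\theta(t^{-1}t_0)^{-1}\big(h(\tau)\big)=\varphi_{\infty,[t]^{-1}L}(f)=(\varphi_{\infty,L})^t(f).$$
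This proves (5) and completes the proof of the theorem. ∎

**Remark.** Every $h\in F_n$ that is finite on $\mathbb H$ arises in this way. Put $f_{g'm_0}=h^g$ for $g\in\mathrm{GL}_2(\mathbb Z/n)$, put $f_m=0$ when $m$ is not invertible modulo $n$, and extend by zero off the diagonal. This defines an arithmetic element.

The values in (5) therefore include $j(\tau)$ and the Weber values at torsion points, which generate $K^{ab}$ over $K$ [Sh, §5.4]. It also follows that (5) implies Shimura reciprocity at $\tau$ for all such $h$, so any proof of (5) must use or reprove that much of the theory of complex multiplication.
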